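\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
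\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Brauer classes on cubic surfaces]{Evaluating Brauer classes on cubic surfaces with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a Brauer class of order three on a smooth cubic surface over a $p$-adic field has constant evaluation map, with no hypothesis on $p$ or on the reduction. The map is constant if and only if the surface has good reduction or a certain ratio of Coble's invariants has valuation greater than half the Swan conductor. We also remove the restrictions on the residue characteristic and on the singularity from Bright's theorem on reduction to a cone. In particular, a cubic surface over a number field has no Brauer--Manin obstruction if, at some finite place, a minimal equation reduces to a cone over a smooth cubic curve.
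\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth cubic surface over a number field $L$, with points in every completion. Whether $Y$ has a Brauer--Manin obstruction to the Hasse principle depends on the local evaluation maps
\[
Y(L_v) \to \Q/\Z, \qquad x \mapsto \inv_v \A(x),
\]
for $\A \in \Br Y$. Only classes of order three can obstruct the Hasse principle~\cite{SD}, and such a class gives no obstruction if even one of its evaluation maps is non-constant. The basic local problem is therefore to decide when a class of order three has constant evaluation map.

Colliot-Th\'el\`ene, Kanevsky and Sansuc~\cite{CTKS} studied this for diagonal surfaces. Bright~\cite{Bright} treated two kinds of reduction for general cubic surfaces. The map is constant in the case of good reduction. It takes three values when the reduction is a cone over a smooth cubic curve, provided that the residue characteristic $p$ is not $3$ and that the model has a singularity of a restricted kind at the vertex. Later work describes evaluation in terms of the special fibre of a regular or smooth model, for classes of order prime to $p$ in~\cite{Bright2} and for the $p$-part in~\cite{BN}. Saito and Sato~\cite{SS} proved that the classes orthogonal to all zero-cycles are those which extend to a regular proper model. By a result of Rivera and Viray~\cite[Proposition~2.3]{RV}, our problem thus amounts to finding such a model and computing its Brauer group. For $p=3$, some families of diagonal surfaces are treated in~\cite{SS,Uematsu,Yamamoto}.

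We solve the problem for every smooth cubic surface $X$ over every $p$-adic field, without constructing a regular model. A class of order three singles out one of Coble's forty invariants of $X$, say $\gamma_T$. We prove in Theorem~\ref{thm:main} that its evaluation map is constant if and only if $X$ has good reduction or
\[
2 \max_{T'} v(\gamma_T/\gamma_{T'}) > \Sw X \text{.}
\]
Here $\Sw X$ is the Swan conductor of the Galois action on the geometric Picard group; it is zero unless $p=3$. Bright's cones have potentially good reduction, so for them the left-hand side is zero. The proof identifies the values of the class with the algebras of degree three in which $g_1g_2g_3=1$ can be solved with prescribed characteristic polynomials (Section~\ref{sec:triples}). We then decide when there is a solution in a division algebra (Section~\ref{sec:division}).

In Theorem~\ref{thm:cone} we return to cones, and replace both of Bright's provisos by the sole requirement that the equation be minimal. Classes of order two can then occur, and we show that they too take all possible values. We do not determine the evaluation of classes of order two for other types of reduction.

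\subsection{Background}

Let $X$ be a smooth cubic surface over a field $K$ of characteristic zero, and let $H \in \Pic\Xb$ be the class of a plane section. With the negative of the intersection form, $Q=H^\perp$ is a root lattice of type $E_6$, and orthogonal projection maps $\Pic \Xb$ onto its dual $Q^*$. The Galois group acts through a subgroup $G$ of the Weyl group $W$. The group $\Br X/\Br K$ injects into $\H^1(K,\Pic\Xb)=\H^1(G,\Pic\Xb)$, with equality if $X(K)\neq\emptyset$ or $K$ is a number field.

We call a root subsystem of type $3A_2$ a \emph{triad}; there are forty. For each component of a triad $T$ choose an orbit of three minuscule weights, written $e_i$, $e'_j$, $e''_l$ with $1 \le i,j,l \le 3$. Each orbit has sum zero, the roots in $T$ are the differences within an orbit, and $W(T)=S_3^3$ permutes the indices. The orbits can be chosen so that the other roots are $\pm\rho_{ijl}$, where $\rho_{ijl}=e_i+e'_j+e''_l$, and so that the 27 lines are
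\[
A_{ij}=\tfrac13H+e_i-e'_j, \qquad A'_{jl}=\tfrac13H+e'_j-e''_l, \qquad A''_{li}=\tfrac13H+e''_l-e_i \text{.}
\]
Twelve triads are disjoint from $T$. Each consists of the $\pm\rho_{ijl}$ as $(i,j,l)$ runs through a Latin square. The remaining 27 form the $W(T)$-orbit of
\begin{equation}\label{eq:27}
\pm\{ e_1-e_2,\ \rho_{133},\ \rho_{233};\ \ e'_1-e'_2,\ \rho_{313},\ \rho_{323};\ \ e''_1-e''_2,\ \rho_{331},\ \rho_{332} \} \text{.}
\end{equation}

Suppose that $G \subseteq W(T)$. The Galois sets $\{e_i\}$, $\{e'_j\}$, $\{e''_l\}$ then define cubic \'etale algebras $K_1,K_2,K_3$. We write $\alpha_T \in \H^1(G,\Pic\Xb)$ for the class of $\sigma \mapsto \sigma e_1-e_1$. The next lemma is in substance due to Swinnerton-Dyer~\cite{SD} and Elsenhans and Jahnel~\cite{EJ2,EJ3}.

\begin{lemma}\label{lem:classes}
A non-zero element of $\H^1(G,\Pic\Xb)$ has order two or three. In the first case it is the class of $\sigma\mapsto(\sigma r-r)/2$ for a root $r$ with $Gr=\{\pm r\}$. In the second it is $\pm\alpha_T$ for a unique triad $T$ with $G\subseteq W(T)$.

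If $G \subseteq W(T)$, then $\alpha_T\ne0$ if and only if $K_1,K_2,K_3$ are fields, that is, if and only if $Q^G=0$.
\end{lemma}
\begin{proof}
Since $\Pic\Xb/Q=\Z$, every class is represented by a cocycle with values in $Q$. This has the form $\sigma\mapsto\sigma x-x$ with $x\in Q\otimes\mathbb{R}$. The stabiliser of $x$ in the affine Weyl group $Q\rtimes W$ fixes the closure of the facet of $x$ pointwise. So we may move $x$ to a vertex without changing the cocycle. The roots pairing integrally with $x$ then form a system $\Phi$ of type $E_6$, $A_1+A_5$ or $3A_2$, and $G\subseteq W(\Phi)$. The class depends only on $x$ modulo $Q^*$. The weight lattice of $\Phi$ modulo $Q^*$ has order $1$, $2$ or $3$, and is generated in the last two cases by $r/2$ and $e_1$, where $r$ is a root of the $A_1$.

Now let $G\subseteq W(T)$. The $e_i,e'_j,e''_l$ are all congruent modulo $Q^*$, so $\alpha_T=0$ if one of them is fixed. If none is fixed, then $Q^G=0$, so the class determines $x$ modulo $Q^*$. Hence $\alpha_T$ is non-zero and determines $T$.
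\end{proof}

We pass from local to global statements by the following result.

\begin{lemma}[{\cite[Lemma~3.2]{RV}, following \cite[Lemma~3.4]{CTP}}]\label{lem:global}
Let $Y$ be an everywhere locally soluble smooth cubic surface over a number field $L$. If $Y$ has a Brauer--Manin obstruction to the Hasse principle, then some class of order three in $\Br Y/\Br L$ has constant evaluation map at every place.
\end{lemma}

\subsection{Notation}

From now on $k$ is a finite extension of $\Q_p$, with ring of integers $\O$, uniformiser $\pi$ and residue field $\F=\F_q$. The valuation $v$, with $v(\pi)=1$, is extended to $\kb$ and to division algebras over $k$. The valuation of a vector or polynomial is the least valuation of a coefficient. The letter $X$ denotes a smooth cubic surface over $k$ with $X(k)\ne\emptyset$. It has \emph{good reduction} if it is the generic fibre of a smooth cubic surface over $\O$, and \emph{bad reduction} otherwise.

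The zero-cycles cut on $X$ by lines of $\P^3$ not contained in $X$ are rationally equivalent. So each $\A\in\Br X$ has the same invariant $\kappa(\A)$ on all of them. This has two well-known consequences (compare~\cite{CTP,RV}).

\begin{lemma}\label{lem:chord}
\begin{enumerate}
\item The image of $X(k)$ in $\Hom(\Br X,\Q/\Z)$ is a coset of the annihilator of the classes with constant evaluation map.
\item If $k'/k$ is quadratic, then a class of order three in $\Br X/\Br k$ is constant on $X(k)$ if and only if it is constant on $X(k')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation is locally constant, so we may work with points in general position. Drawing chords shows that the image is stable under $(x,y)\mapsto\kappa-x-y$, hence under $(x,y,z)\mapsto x+y-z$. It is therefore a coset, and duality for the finite group $\Br X/\Br k$ gives~(1). In~(2), one direction holds because restriction to $k'$ doubles invariants. For the other, join a $k'$-point to its conjugate; the third point on this line is $k$-rational.
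\end{proof}

\subsection{Coble's invariants}

Write $\Xb$ as the blow-up of $\P^2$ in six points, with exceptional curves $E_1,\dots,E_6$, and let $\Lambda$ be the class of a line of $\P^2$. Choose coordinate vectors for the points. Let $[ijl]$ be the determinant of three of them, and let $[*]$ be the $6\times6$ determinant of the quadratic monomials at the six points. Coble's invariants~\cite{Coble} are, up to sign, the ten permutations of $[123][456][*]$ and the thirty permutations of
\[
[134][234][356][456][512][612] \text{.}
\]
Attach to $[ijl]$ the root $\Lambda-E_i-E_j-E_l$, and to $[*]$ the root $2\Lambda-\sum E_i$. The roots attached to the factors of an invariant lie in a unique triad $T$, and we call the invariant $\gamma_T$. Up to sign, the ratios $\gamma_T/\gamma_{T'}$ are independent of all choices (see~\cite{CGL}). We put
\[
h_T=\max_{T'} v(\gamma_T/\gamma_{T'}) \ge 0 \text{.}
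\]
If $X$ has potentially good reduction, then all the determinants can be made units, so that every $h_T$ is zero.

\section{Arbitrary reduction}

For a cubic extension $K/k$, put $\sw K=0$ if $K$ is unramified, and $\sw K=v(\operatorname{disc}K)-2$ otherwise. Let $\Sw X$ be the Swan conductor of $\Pic\Xb\otimes\Q$. If $X$ has a class $\alpha_T$ of order three, then $Q\otimes\Q$ is the sum of the three permutation representations with their trivial summands removed. Hence
\[
\Sw X=\sw K_1+\sw K_2+\sw K_3 \text{.}
\]

\begin{theorem}\label{thm:main}
Let $X$ be a smooth cubic surface over $k$ with $X(k)\neq\emptyset$. Let $\A\in\Br X$ have order three in $\Br X/\Br k$, and let $T$ be its triad. Then the evaluation map $\A\colon X(k)\to\Q/\Z$ is constant if and only if
\begin{enumerate}
\item $X$ has good reduction, or
\item $2h_T>\Sw X$.
\end{enumerate}
In every other case it takes three distinct values.
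\end{theorem}

\begin{remark}
For $p\ne3$, condition~(2) says simply that the coordinate $\gamma_T$ vanishes at the reduction of the point $(\gamma_{T'})_{T'}\in\P^{39}(\kb)$. By Lemma~\ref{lem:chord}(1), the theorem also determines the joint values of several classes.
\end{remark}

We give some consequences first. The theorem is proved at the end of Section~\ref{sec:division}.

\begin{corollary}\label{cor:local}
Suppose that $X$ has bad reduction.
\begin{enumerate}
\item If $X$ has potentially good reduction, then every class of order three takes three values on $X(k)$.
\item In any case, at most one pair $\pm\alpha$ of classes of order three has constant evaluation map.
\end{enumerate}
\end{corollary}
\begin{proof}
In~(1) all $h_T$ vanish. For~(2), suppose that $2h_T>\Sw X$. Lemma~\ref{lem:balanced} below shows that $h_{T'}=0$ for the twelve triads disjoint from $T$. None of the triads~\eqref{eq:27} is $G$-stable, since $G$ fixes no $e_i$. So every other class of order three has $h_{T'}=0$.
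\end{proof}

\begin{corollary}
Let $Y$ be a smooth cubic surface over a number field. Suppose that, over some non-archimedean completion, $Y$ has Picard rank one and bad but potentially good reduction. Then $Y$ has no Brauer--Manin obstruction to the Hasse principle.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:classes}, a class of order three remains non-zero over that completion. Apply Corollary~\ref{cor:local}(1) and Lemma~\ref{lem:global}.
\end{proof}

\begin{example}
Let $p=3$ and $e=v(3)$, and let $X$ be a diagonal surface with bad reduction which has a class of order three. With $\zeta$ a primitive cube root of unity, $\Xb$ is the blow-up of the three coordinate points and the three points $(1:\zeta^i:\zeta^{2i})$. Up to roots of unity, $\gamma_T=[123][456][*]$ is $(\sqrt{-3})^6$. The twelve invariants of triads disjoint from $T$ are $(\sqrt{-3})^3$, and the other 27 are $(\sqrt{-3})^4$. Thus $2h_T=3e$, and $T$ is preserved by $G$ and by the group $\mu_3^3$ of diagonal automorphisms. The latter must be the subgroup $A_3^3$ of the stabiliser $S_3\wr S_3$ of $T$. As $G$ acts on it by $\pm1$, we have $G\subseteq W(T)$. So $\alpha_T$ is constant on $X(k)$ if and only if $\Sw X<3e$.

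For instance, take $X_0^3+X_1^3+X_2^3+uX_3^3=0$, where $\zeta\in k$ and $n=v(u-1)$ is prime to $3$ with $0<n<3e/2$. Each $K_i$ is $k(u^{1/3})$, for which $\sw K_i=3e-2n$. Hence $\alpha_T$ is constant exactly when $n>e$.
\end{example}

\section{Triples of matrices}\label{sec:triples}

Fix a class $\alpha_T\ne0$. Choose $P\in X(k)$ lying on no line, such that the tangent plane at $P$ cuts out a nodal cubic $N$; a general point will do. In this section and the next, until the proof of Theorem~\ref{thm:main}, we assume that the two branches of $N$ at $P$ are defined over $k$. Let $z$ be a coordinate on the normalisation of $N$, defined over $k$, with $0$ and $\infty$ lying above $P$.

Each line $\ell$ meets $N$ in one smooth point, say at $z=1/m(\ell)$. A rational function on $N$ which is invertible at $P$ has the product of its zeros equal to the product of its poles. So $m$ extends to a Galois-equivariant homomorphism $\Pic\Xb\to\kb^\times$. Every root $r$ is the difference of two disjoint lines, so $m(r)\ne1$. The map $v\circ m$ is Galois-invariant and $Q^G=0$, so $m(r)$ is a unit. For a root $r$ and a triad $T'$ we put
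\[
\nu(r)=v(1-m(r))\ge0, \qquad \nu(T')=\sum_{r\in T'/\pm1}\nu(r) \text{.}
\]

\begin{lemma}\label{lem:coble}
We have $v(\gamma_{T'}/\gamma_{T''})=\nu(T')-\nu(T'')$ for all triads $T',T''$.
\end{lemma}
\begin{proof}
Contract any six disjoint lines $E_i$, and rescale $z$ over $\kb$ so that $m(\Lambda)=1$. This does not change $m|_Q$. In suitable coordinates the image of $N$ is $z\mapsto(z:z^2:1-z^3)$. The parameters $z_i$ of the six points are units, because $z_i/z_j$ and $z_iz_jz_l$ are values of $m$ on roots. Expanding into Vandermonde determinants gives
\begin{equation}\label{eq:brackets}
\begin{aligned}
[ijl]&=\pm(z_i-z_j)(z_i-z_l)(z_j-z_l)(1-z_iz_jz_l), \\
[*]&=\pm V(1-z_1\cdots z_6), \qquad\text{where } V=\textstyle\prod_{i<j}(z_i-z_j) \text{.}
\end{aligned}
\end{equation}
For both kinds of invariant it follows that $v(\gamma_{T'})=v(V)+\nu(T')$.
\end{proof}

By Hilbert's Theorem~90 there is $a\in K_1^\times$ whose conjugates satisfy $a_i/a_{i'}=m(e_i-e_{i'})$. Choose $b\in K_2^\times$ and $c\in K_3^\times$ in the same way. The quotient $m(\rho_{ijl})/a_ib_jc_l$ is independent of the indices and lies in $k$. After rescaling $a$ we have
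\[
m(\rho_{ijl})=a_ib_jc_l\ne1, \qquad \N(a)\N(b)\N(c)=1,
\]
the second relation coming from $\rho_{111}+\rho_{222}+\rho_{333}=0$. The elements $a,b,c$ generate $K_1,K_2,K_3$.

Consider a central simple algebra of degree three over an extension of $k$. By a \emph{triple} in it we mean elements $g_1,g_2,g_3$ whose reduced characteristic polynomials are the minimal polynomials of $a,b,c$ over $k$. A triple is a \emph{solution} if $g_1g_2g_3=1$.

\begin{proposition}\label{prop:triples}
One of the classes $\pm\alpha_T$ is represented by an Azumaya algebra $\B$ of degree three on $X$ such that:
\begin{enumerate}
\item $\B(P)$ is split;
\item the fibre of $\B$ at the generic point of $X$ contains a solution;
\item a central division algebra $D$ of degree three over $k$ is isomorphic to $\B(x)$ for some $x\in X(k)$ if and only if it contains a solution.
\end{enumerate}
\end{proposition}

\begin{remark}
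Over the complex numbers, the description of an affine cubic surface as a space of such triples is known from work of Etingof, Oblomkov and Rains~\cite{EOR}. The vector bundle below is, up to twist, a block of one of the exceptional collections of Karpov and Nogin~\cite{KN}. We give a direct construction, since we need it over $k$.
\end{remark}

\begin{proof}
For $\delta\in\Pic\Xb$, let $\mathcal{L}_\delta$ be a line bundle of class $\delta$ trivialised at $P$. It is unique up to unique isomorphism, so these bundles are compatible with tensor products and with the Galois action. The algebra
\[
\bigoplus_{i,i'}\mathcal{L}_{e_i-e_{i'}}=\mathcal{E}nd(\mathcal{V}), \qquad \mathcal{V}=\bigoplus_i\mathcal{L}_{e_i-e_1},
\]
therefore descends to an Azumaya algebra $\B$ on $X$, with $\B(P)=\operatorname{End}_k(K_1)$. Since ${}^\sigma\mathcal{V}\cong\mathcal{V}\otimes\mathcal{L}_{e_1-\sigma e_1}$, its class is $\pm\alpha_T$. This proves~(1).

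For a line $\ell$, let $s(\ell)$ be the section of $\mathcal{L}_\ell$ with value $1$ at $P$. A quotient of two monomials of the same class in the $s(\ell)$ restricts on $N$ to the same quotient in the polynomials $1-m(\ell)z$. Put $\beta_j=\prod_{j'\ne j}(b_j-b_{j'})$. We claim that, for all $i$ and $l$,
\begin{equation}\label{eq:relation}
\sum_j \frac{1-a_ib_jc_l}{\beta_j}\, s(A_{ij})\,s(A'_{jl})=0 \text{.}
\end{equation}
The left side is a section of class $H-A''_{li}$, so it is zero if it vanishes on $N$. Write $m(A'_{jl})=\mu b_j$, with $\mu$ independent of $j$. Since $A_{ij}-A'_{j'l}=\rho_{ij''l}$ for distinct $j,j',j''$, we have $m(A_{ij})=\mu a_ic_l\N(b)/b_j$. Vanishing on $N$ thus amounts to
\[
\sum_j\frac{1-a_ib_jc_l}{\beta_j}=0, \qquad \sum_j\frac{1-a_ib_jc_l}{\beta_j}\Big(b_j+\frac{a_ic_l\N(b)}{b_j}\Big)=0 \text{.}
\]
These hold because $\sum_j b_j^n/\beta_j$ equals $1/\N(b)$, $0$, $0$, $1$ for $n=-1,0,1,2$.

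Let $S$ be the matrix $(s(A_{ij}))$, and put $\mathbf a=\operatorname{diag}(a_i)$ and $\mathbf b=\operatorname{diag}(b_j)$. By~\eqref{eq:relation}, $S-c_l\mathbf aS\mathbf b$ is singular for each $l$. Hence
\begin{equation}\label{eq:det}
\det(S-t\,\mathbf aS\mathbf b)=\det S\cdot\prod_l(1-t/c_l) \text{.}
\end{equation}

For $\tau\in S_3$, put $y_\tau(S)=\prod_iS_{i,\tau(i)}$. These are equations of six distinct tritangent planes. The cubic form $\prod_{\tau\text{ even}}y_\tau-\prod_{\tau\text{ odd}}y_\tau$ on $\P^3$ is non-zero and vanishes on $X$, so it is the equation of $X$. As $X$ is not a cone, the $y_\tau$ embed $\P^3$ linearly in $\P^5$. The coefficients of $1,t,t^2$ on the left of~\eqref{eq:det} are non-zero multiples of
\[
\sum_\tau\sgn(\tau)\Big(\sum_i(a_ib_{\tau(i)})^n\Big)y_\tau, \qquad n=0,1,-1 \text{.}
\]
These three linear forms on $\P^5$ are independent. Indeed, modulo constants, the inner sums for $n=\pm1$ are matrix coefficients of the irreducible representation $\kb^3/\kb$ of $S_3$, and $(a_i)$ and $(a_i^{-1})$ are independent in that representation. It follows that $\det S$ is not identically zero on $X$, and that~\eqref{eq:det} cuts out exactly our $\P^3$. Consequently, for any invertible matrix $S_0$ over $\kb$ satisfying~\eqref{eq:det}, the point $(y_\tau(S_0))_\tau$ lies on the open set $U=\{\det S\ne0\}$ of $X$.

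Now $g_1=\mathbf a$ and $g_2=S\mathbf bS^{-1}$ are Galois-invariant sections of $\B$ over $U$. By~\eqref{eq:det}, together with $g_3=(g_1g_2)^{-1}$ they form a solution in every fibre. This proves~(2). Since evaluation is locally constant, it also proves the `only if' part of~(3).

Conversely, take a solution in $D$. Identify $D\otimes\kb$ with $M_3(\kb)$ so that $g_1=\mathbf a$, and write $g_2=S_0\mathbf bS_0^{-1}$. The matrix $S_0$ satisfies~\eqref{eq:det}, and is determined by the solution up to diagonal matrices on the left and right. So we obtain a well-defined point $x\in U(\kb)$. The construction commutes with the Galois action, so $x\in U(k)$.

We show that $S_0$ and $S(x)$ agree up to diagonal matrices. Neither has two zeros in a row or column, because the corresponding solution would then be reducible, giving $a_ib_jc_l=1$ for some indices. Hence every non-zero entry occurs in a non-zero $y_\tau$, and the two matrices have the same support. A non-negative integer matrix with constant row and column sums is a sum of permutation matrices. So every Laurent monomial in the non-zero entries which is invariant under diagonal matrices is a product of ratios of non-zero $y_\tau$. These ratios agree for $S_0$ and $S(x)$, which proves the assertion.

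Thus there is an isomorphism $D\otimes\kb\cong\B(x)\otimes\kb$ matching the two solutions. The solutions are irreducible, so the isomorphism is unique, and therefore descends to $k$.
\end{proof}

\section{Solutions in a division algebra}\label{sec:division}

Let $g$ generate a cubic extension $K/k$. Its \emph{depth} is
\[
d(g)=\max_{s\in k}v(g-s)-v(g)\ge0 \text{.}
\]
The number $d(g)+v(g)$ is an integer if and only if $K$ is unramified. If $d(g)>0$, we can scale $g$ by an element of $k^\times$ so that $v(g-1)=d(g)$. Distinct conjugates satisfy $v(1-g'/g'')\ge d(g)$, with equality if $K$ is unramified. Taking the product over ordered pairs of distinct conjugates, we have
\begin{equation}\label{eq:disc}
v\Big(\prod(1-g'/g'')\Big)=6d(g)+\sw K \text{.}
\end{equation}
In the ramified case this follows by choosing $s$ optimally and computing the discriminant of a uniformiser of the form $\pi^n(g-s)^{\pm1}$.

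Let $d_1,d_2,d_3$ be the depths of $a,b,c$. We call $(a,b,c)$ \emph{balanced} if $\nu(T')\ge3(d_1+d_2+d_3)$ for every triad $T'$. By~\eqref{eq:disc} we have $2\nu(T)=6(d_1+d_2+d_3)+\Sw X$, so Lemma~\ref{lem:coble} gives
\begin{equation}\label{eq:balanced}
(a,b,c)\text{ is balanced} \iff 2h_T\le\Sw X \text{.}
\end{equation}

Nothing changes if we scale $a,b,c$ by elements of $k^\times$ with product $1$. We may also permute them, since a solution gives solutions $(g_2,g_3,g_1)$ and $(g_2,g_2^{-1}g_1g_2,g_3)$ of the permuted problems. So assume that $d_1\le d_2\le d_3$, that $v(c-1)=d_3$ if $d_3>0$, and that $v(b-1)=d_2$ if $d_2>0$. Put $s=1$ if $d_2>0$ and $s=0$ otherwise. Let
\[
\Phi(t)=t^3+p_1t^2+p_2t+p_3
\]
be the minimal polynomial of $b-s$. With $\delta=v(b-s)=v(b)+d_2$, we have $v(p_i)\ge i\delta$.

\begin{lemma}\label{lem:balanced}
If $(a,b,c)$ is not balanced, then there is no solution in any division algebra carrying a valuation which extends $v$. Moreover, $\nu$ then attains its minimum at each of the twelve triads disjoint from $T$.

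If $(a,b,c)$ is balanced, then $d_1=d_2$. Calling this number $d$, we have $v(a-1)=d$ if $d>0$, and
\begin{equation}\label{eq:close}
v(\Phi(a^{-1}-s))\ge2\delta+v(b)+d_3 \qquad\text{if } d_3>0 \text{.}
\end{equation}
\end{lemma}
\begin{proof}
If $d_3=0$ there is nothing to prove, so let $d_3>0$. Suppose first that $d_2>0$ and $n=v(a-1)<d_2$. Then $n\le d_1$, every $\nu(\rho_{ijl})$ equals $n$, and $\nu\ge n$ on the roots of $T$. So the twelve triads attain the minimum $9n$, and $(a,b,c)$ is not balanced. There is no solution, since $v((g_2g_3)^{-1}-1)\ge d_2$.

In all other cases $d_1=d_2=d$, and $v(a-1)=d$ if $d>0$. The numbers $w_{ij}=v(1-a_ib_j)$ are at least $d$. By Galois conjugacy, all rows and columns of $(w_{ij})$ have the same sum $\omega$. Also
\[
\min(\nu(\rho_{ijl}),d_3)=\min(w_{ij},d_3),
\]
and the row and column sums of these truncated numbers are at least $\omega'=\min(\omega,2d+d_3)$. A Latin square uses each pair $(i,j)$ once, while~\eqref{eq:27} uses one row and one column. Hence $\nu(T')\ge3\omega'$ for the twelve triads, and $\nu(T')\ge(2d+d_3)+2\omega'$ for all the others. If $\omega<2d+d_3$, then every $w_{ij}$ is less than $d_3$, so the twelve triads attain the minimum $3\omega$.

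Thus $(a,b,c)$ is balanced if and only if $\omega\ge2d+d_3$. Since $v(\Phi(a^{-1}-s))=3v(b)+\omega$, this is the inequality~\eqref{eq:close}. Finally, a solution in a valued division algebra satisfies
\[
g_1^{-1}-s=(g_2-s)+g_2(g_3-1) \text{.}
\]
The first summand is a root of $\Phi$ of valuation $\delta$, and the second has valuation $v(b)+d_3\ge\delta$. Expanding $\Phi(g_1^{-1}-s)$ gives~\eqref{eq:close}.
\end{proof}

Now let $D$ be a central division algebra of degree three over $k$. Write $D=E\oplus E\Pi\oplus E\Pi^2$, where $E/k$ is unramified, $\Pi^3=\pi$, and conjugation by $\Pi$ generates $\Gal(E/k)$. We work with leading terms, much as in the theory of minimal elements~\cite{BK}. The graded ring of $D$ is the twisted Laurent ring $\F_{q^3}[\Pi^{\pm1}]$, graded by $v$. Its ring of fractions $\Delta$ is a central division algebra of degree three over $\F(\pi)$, and the reduced trace of $D$ induces that of $\Delta$. Orthogonal complements will refer to the trace form, which is non-degenerate in every characteristic. All subspaces of $\Delta$ used below are spanned by homogeneous elements.

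For $g\in D\setminus k$, the leading terms of the elements of $k(g)$ generate a maximal subfield $\Delta_g$ of $\Delta$, possibly inseparable over $\F(\pi)$. It is generated by the leading term $\tilde g$ of $g-s_0$, where $s_0\in k$ is a best approximation to $g$. Commutation with $\tilde g$ has kernel $\Delta_g$, and so has image $\Delta_g^\perp$. We will use two observations.

\begin{itemize}
\item[(A)] Let $n>d(g)$. By conjugating with some $1+\xi$, where $v(\xi)\ge n-d(g)$, we can replace $g$ by $(1+w)g$, where $w$ has any prescribed leading term of degree $n$ in $\Delta_g^\perp$. The same holds for $g(1+w)$. This follows from
\begin{equation}\label{eq:conj}
(1+\xi)g(1+\xi)^{-1}=g+[\xi,g-s_0](1+\xi)^{-1} \text{.}
\end{equation}
Such a conjugation does not change $\Delta_g$.
\item[(B)] Let $\theta\in\Delta$ be homogeneous of non-integral degree. By Hilbert's Theorem~90, its conjugates under $\F_{q^3}^\times$ are the $u\theta$ with $\N(u)=1$. The element $u\theta$ commutes with $\theta$ only if $u\in\F$.
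\end{itemize}

\begin{lemma}\label{lem:hensel}
Let $g_1,g_2,g_3$ be a triple in $D$ with $v(g_1g_2g_3-1)>d_3$. Then $D$ contains a solution in each of the following cases:
\begin{enumerate}
\item $\Delta_{g_2}\ne\Delta_{g_3}$;
\item the $K_i$ are unramified, and $k(g_3)=u\,k(g_2)u^{-1}$ with $u\equiv1+\Pi\pmod{\Pi^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_3g_1g_2=1+\epsilon$ and $n=v(\epsilon)>d_3$. Conjugacy classes in $D$ are compact, so it suffices to increase $n$ while preserving the hypothesis. As $1+\epsilon$ has reduced norm $1$, the leading term of $\epsilon$ has trace zero.

In case~(1), $\Delta_{g_2}^\perp+\Delta_{g_3}^\perp=(\Delta_{g_2}\cap\Delta_{g_3})^\perp$ consists of all elements of trace zero. By~(A), we can cancel the leading term of $\epsilon$ by passing to $(1+w')g_3$ and $g_2(1+w)$.

Consider case~(2). If $n\notin\Z$, then all elements of degree $n$ lie in $\Delta_{g_1}^\perp$, and we apply~(A) to $g_1$ in the product $g_1g_2g_3$. Suppose that $n\in\Z$, so that $n\ge d_3+1$. Every element of degree $n$ and trace zero is a commutator with $\Pi$. So we can choose $w\in k(g_2)^\perp$, with $v(w)=n-\frac13$, such that $[\Pi,w]$ has the same leading term as $\epsilon$. Put $w'=-uwu^{-1}\in k(g_3)^\perp$. Then $v(\epsilon+w+w')>n$.

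When $k(g)$ is unramified, commutation with $g$ maps $k(g)^\perp$ onto itself and raises valuations by exactly $v(g)+d(g)$. By~\eqref{eq:conj}, therefore, $g_2(1+w)$ and $(1+w')g_3$ are conjugates of $g_2$ and $g_3$ up to relative errors of valuation at least $2(n-\frac13)-d_3>n$. The conjugating elements are congruent to $1$ modulo $\Pi^2$, so the hypothesis is preserved. Since $v(w'w)>n$, the new error has valuation greater than $n$.
\end{proof}

\begin{proposition}\label{prop:solve}
Suppose that $(a,b,c)$ is balanced. Then either $D$ contains a solution, or the $K_i$ are all unramified and $X$ has potentially good reduction.
\end{proposition}
\begin{proof}
In the first three cases we assume that some $K_i$ is ramified, and produce a triple to which Lemma~\ref{lem:hensel}(1) applies.

\emph{Case 1: $d_3=0$.} At least two of $v(a),v(b),v(c)$ are non-integral, say the first two. By~(B) we can choose $g_2,g_3$ with $\Delta_{g_2}\ne\Delta_{g_3}$. The element $(g_2g_3)^{-1}$ has reduced norm $\N(a)$. By~(B) again, we can choose $g_1$ with the same leading term.

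\emph{Case 2: $d=d_3>0$.} Here $d\notin\Z$. Fix $\theta$ of degree $d$. By~(B), the leading term of $g_i-1$ can be any $u_i\theta$ for which $\N(u_i)$ has a certain value $n_i\in\F^\times$. We need $u_1+u_2+u_3=0$ and $u=u_2/u_3\notin\F$. It is enough to find $u\in\F_{q^3}\setminus\F$ with $\N(u)=n_2/n_3$ and $\N(1+u)=-n_1/n_3$. So we need an irreducible monic cubic over $\F$ with prescribed non-zero values at $0$ and $-1$. There are $q$ monic cubics with these values, and each of the other $q-2$ elements of $\F$ is a root of exactly one. Hence one of them is irreducible.

\emph{Case 3: $d<d_3$.} Choose any $g_1,g_2$, and put $g=g_2-s$ and $g^*=g_1^{-1}-s$. Both have valuation $\delta$. For $y\in D$, set
\[
x=yg^2+(g^*+p_1)yg+(g^{*2}+p_1g^*+p_2)y, \qquad\text{so that}\quad g^*x-xg=\Phi(g^*)y \text{.}
\]
The elements $1,\tilde g,\tilde g^2$ are independent over the centre of $\Delta$, and $\Delta\otimes\Delta^{\mathrm{op}}$ acts faithfully on $\Delta$. So $v(x)=v(y)+2\delta$ for some $y\ne0$. By~\eqref{eq:close}, $v(x^{-1}g^*x-g)\ge v(b)+d_3$. After conjugating $g_1$ by $x$, we therefore have $v(g_1g_2-1)\ge d_3$.

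For any $g_3$, the component $\epsilon_0$ of $g_1g_2g_3-1$ in degree $d_3$ has trace zero. We will choose $g_3$ so that $\epsilon_0\in\Delta_{g_2}^\perp$ and $\Delta_{g_2}\ne\Delta_{g_3}$. Since $d<d_3$, we can then remove $\epsilon_0$ by applying~(A) to $g_2$.

As $v(a)=-v(b)$ and $d_1=d_2$, the fields $K_1$ and $K_2$ are both ramified or both unramified. So at least one of $K_2,K_3$ is ramified. If exactly one is, then $\Delta_{g_2}\ne\Delta_{g_3}$, and every element of $\Delta_{g_2}$ of degree $-d_3$ is central, so any $g_3$ will do. If both are, take $\theta\in\Delta_{g_2}$ of degree $d_3\notin\Z$. Then $u\theta\in\Delta_{g_2}^\perp$ if and only if $\Tr u=0$. By~(B), we need $u\in\F_{q^3}\setminus\F$ with prescribed trace and prescribed non-zero norm. There are $q$ candidates for its minimal polynomial, and each element of $\F^\times$ is a root of exactly one. Hence one of them is irreducible.

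\emph{Case 4: the $K_i$ are all unramified.} Suppose that $\nu(\rho_{ijl})>d_3$ for some indices. View $a_i,b_j,c_l$ as elements of $E$. Then Lemma~\ref{lem:hensel}(2) applies to the triple $a_i$, $b_j$, $(1+\Pi)c_l(1+\Pi)^{-1}$.

Suppose instead that all $\nu(\rho_{ijl})\le d_3$. If $d=d_3$, then $\nu=d$ on every root. Let $d<d_3$. Since $v(1-a_i/a_{i'})=v(1-b_j/b_{j'})=d$, each row or column of the matrix $(w_{ij})$ in the proof of Lemma~\ref{lem:balanced} has at most one entry greater than $d$. As $\omega\ge2d+d_3$, we may renumber so that $w_{ii}\ge d_3$ and $w_{ij}=d$ for $i\ne j$. So $\nu=d_3$ on the 24 roots $\pm\rho_{iil}$ and $e''_l-e''_{l'}$, which form a system of type $D_4$, and $\nu=d$ on all others.

The subsystems of type $D_4$ are conjugate under $W$. We can therefore choose the six lines $E_i$ so that this one consists of the $\pm(E_i-E_j)$ and $\pm(\Lambda-E_i-E_j-E_5)$ with $i<j\le4$. Whether or not $d=d_3$, \eqref{eq:brackets} now gives $v[ijl]=\mu_i+\mu_j+\mu_l$ and $v[*]=2\sum\mu_i$, where
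\[
(\mu_1,\dots,\mu_6)=\tfrac43d\,(1,1,1,1,1,1)+(d_3-d)(1,1,1,1,0,-1) \text{.}
\]
Rescale the six vectors so that all the determinants are units, and take the first three as a basis. The vectors are then integral, and their reductions are in general position. So $X$ has potentially good reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ has good reduction, then evaluation is constant by~\cite[Theorem~2.1]{Bright}. Assume that $X$ has bad reduction.

We first show that the second alternative of Proposition~\ref{prop:solve} cannot hold. If it did, the lines would be defined over an unramified extension $k_1/k$. Contract six of them, and take the first four points as the standard frame. The six points are $k_1$-rational and have reductions in general position, so blowing them up gives a smooth cubic model of $X_{k_1}$. Every such model arises in this way, because the six lines extend to it and can be contracted. So the model is unique and descends to $\O$, a contradiction.

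Now pass to the extension, of degree at most two, over which the branches of $N$ are defined. By Lemma~\ref{lem:chord}(2), this does not affect constancy. The $K_i$ remain fields, and remain ramified if they were so. For the normalised valuation, both $h_T$ and $\Sw X$ are multiplied by the ramification index: the extension is tame if $p=3$, and $\Sw X=0$ otherwise.

By~\eqref{eq:balanced}, Lemma~\ref{lem:balanced} and Proposition~\ref{prop:solve}, a division algebra $D$ of degree three contains a solution if and only if $2h_T\le\Sw X$. By Proposition~\ref{prop:triples}, this is exactly the condition for evaluation to be non-constant. The last assertion follows from Lemma~\ref{lem:chord}(1).
\end{proof}

\section{Reduction to a cone}

Write $x=(x_0,x_1,x_2)$, and let the smooth cubic surface $X$ be given by
\begin{equation}\label{eq:cone}
F(x,w)=f(x)+wf_2(x)+w^2f_1(x)+w^3f_0 \text{,}
\end{equation}
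where $f$ is integral and its reduction defines a smooth cubic curve $C_0$. Define the \emph{slope} of $F$ to be
\[
\lambda=\min\big(v(f_2),\ \tfrac12v(f_1),\ \tfrac13v(f_0)\big) \text{.}
\]
Every equation whose reduction is a cone over a smooth cubic curve takes this form, with $\lambda>0$, once the vertex is moved to $(0:0:0:1)$. If $\lambda\ge1$, then $F(x,w/\pi)$ is integral and its discriminant has smaller valuation. So an equation which is \emph{minimal}, in the sense that this valuation is least possible, has $\lambda\in\{\frac13,\frac12,\frac23\}$.

As in~\cite{Bright}, a plane section is \emph{good} if the reduction of the plane misses the vertex. A good section has good reduction, and has a $k$-point by Hensel's Lemma.

\begin{theorem}\label{thm:cone}
Let $p$ be any prime. Suppose that $X$ has an equation~\eqref{eq:cone} with $0<\lambda<1$; this holds whenever a minimal equation of $X$ reduces to a cone over a smooth cubic curve. Then:
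\begin{enumerate}
\item $\Br X/\Br k$ is killed by the denominator of $\lambda$;
\item for every good plane section $C$, the map $\Br X/\Br k\to\Br C/\Br k$ is injective;
\item for any base point, the evaluation map $X(k)\to\Hom(\Br X/\Br k,\Q/\Z)$ is surjective;
\item a cubic surface over a number field which becomes isomorphic to $X$ over one completion has no Brauer--Manin obstruction to the Hasse principle.
\end{enumerate}
\end{theorem}

\begin{remark}
After rescaling $w$, the surfaces of~\cite[Theorem~3.2]{Bright} have $p\ne3$ and $\lambda\in\{\frac13,\frac23\}$. The example at the end of that paper, to which its method does not apply, has $\lambda=\frac12$. When $\lambda=\frac13$ the model is regular, and~(3) can also be approached through~\cite{SS} and~\cite{RV}. Some minimality hypothesis is necessary, since replacing $w$ by $\pi w$ turns an equation of slope zero with smooth reduction into one reducing to a cone.
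\end{remark}

Adding an integral linear form in $x$ to $w$ does not change a slope between $0$ and $1$. So we may assume that $C$ is the section $w=0$, with smooth model $\C=\{f=0\}$. For a finite extension $k'/k$, with ring of integers $\O'$, we consider the forms
\[
F_{\eta,t}(x,w)=F(x+w\eta,\,tw), \qquad \eta\in k'^3,\ t\in k'^\times \text{.}
\]

\begin{lemma}\label{lem:rigid}
If $\lambda\notin v(k'^\times)$ and $F_{\eta,t}$ is integral, then its reduction is a cone over $C_0$.
\end{lemma}
\begin{proof}
The number $\mu=\lambda+v(t)$ is neither $0$ nor $v(\eta)$. If $v(\eta)>\mu$, then $F_{\eta,t}$ has slope $\mu$, which must be positive. Suppose that $v(\eta)<\mu$. The form $f(x+w\eta)$ has slope $v(\eta)$, because $C_0$ is not a union of concurrent lines. The coefficient of $w^j$ in $F_{\eta,t}-f(x+w\eta)$ has valuation greater than $jv(\eta)$. So $\eta$ is integral, and the reduction is $\bar f(x+w\bar\eta)$.
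\end{proof}

\begin{lemma}\label{lem:root}
If $\Gal(\kb/k')$ fixes a root $r$, then some $F_{\eta,t}$ is integral with unirational reduction. In particular, $\lambda\in v(k'^\times)$.
\end{lemma}
\begin{proof}
The class $H+r$ defines a birational morphism $X_{k'}\to\P^2$, which embeds $C$ as a cubic through the six base points. Choose coordinates $y$ on $\P^2$ so that this extends to an embedding of $\C_{\O'}$, with equation $\phi(y)=0$. Let $\Sigma\subset\C_{\O'}$ be the closure of the six points. The line bundles $\O_x(1)$ and $\O_y(3)(-\Sigma)$ on $\C_{\O'}$ are isomorphic, since they are so on the generic fibre. Hence the sections $x_i$ lift to integral cubic forms $\xi_i(y)$ vanishing on $\Sigma$.

The forms $\xi_0,\xi_1,\xi_2,\phi$ are a basis of the cubics through the six points, so $F_{\eta,t}(\xi,\phi)=0$ for some $\eta$ and $t$. Let $Z$ be the closure of the image of the reduced map $(\bar\xi:\bar\phi)$. It is irreducible, contains $C_0$, and does not lie in the plane $w=0$. So it is a surface of degree at least three, and the primitive multiple of $F_{\eta,t}$ reduces to its equation. That equation is not divisible by $w$, and $F_{\eta,t}(x,0)=f$, so $F_{\eta,t}$ is itself primitive. A cone over $C_0$ is not unirational, so the last assertion follows from Lemma~\ref{lem:rigid}.
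\end{proof}

\begin{corollary}\label{cor:types}
If $X$ has a class of order two, then $\lambda=\frac12$. If $G\subseteq W(T)$ for some triad $T$, then $\lambda\ne\frac12$ and $\alpha_T\ne0$.
\end{corollary}
\begin{proof}
We apply Lemma~\ref{lem:root} three times. A class of order two gives a root fixed over a quadratic extension, so $\lambda=\frac12$. Let $G\subseteq W(T)$. A Sylow $2$-subgroup of $G$ fixes some $\rho_{ijl}$, and its fixed field has odd degree, so $\lambda\ne\frac12$. If some $K_i$ were not a field, a root of $T$ would be fixed over an extension of degree at most two, which is impossible.
\end{proof}

It remains to study the classes of each order separately.

\begin{lemma}\label{lem:three}
Let $\lambda\in\{\frac13,\frac23\}$. Then a class $\alpha_T$ of order three is non-constant on $X(k)$, and is non-zero in $\Br C/\Br k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chord}(2), we are free to make quadratic extensions of $k$, rescaling $w$ if necessary. So we may assume that we are in the situation of Section~\ref{sec:triples}, and that $C_0$ has a rational point which is not a flex. By Lemma~\ref{lem:root}, the lines of $X$ are not defined over an unramified extension, so $X$ has bad reduction.

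Suppose that evaluation is constant. Then $(a,b,c)$ is not balanced, by Theorem~\ref{thm:main}. Let $k'$ be the completion of the rational function field $k(t)$ for the Gauss valuation with $v(t)=-\lambda$. It is discretely valued with residue field $\F(u)$, where $u$ is the residue of $f_0t^3$. Each $K_i\otimes k'$ is a field. Indeed, if $K_i$ is unramified it enlarges the constants of $\F(u)$, and if it is ramified it adjoins to the residue field a cube root of an element of $\F^\times u$. By Lemma~\ref{lem:classes}, the algebra $\B$ of Proposition~\ref{prop:triples} is non-trivial on $X_{k'}$.

The equation $F(x,tw)=0$ defines a model $\X'$ of $X_{k'}$ with special fibre
\[
Z\colon\ \bar f(x)+uw^3=0 \quad\text{over } \F(u) \text{.}
\]
This surface is regular, even if $p=3$: it is smooth along $w=0$, and the complement is a localisation of $\mathbb{A}^3_\F$. So $\X'$ is regular. By Proposition~\ref{prop:triples}(2) and Lemma~\ref{lem:balanced}, $\B$ splits over the completion of $k'(X)$ along $Z$. Its class therefore extends over the generic point of $Z$, and is trivial there. By purity for regular schemes of dimension three~\cite{Gabber}, it extends to $\X'$. Its restriction to $Z$ is zero, because $Z$ is regular.

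Let $Z_n$ be the infinitesimal neighbourhoods of $Z$. Since $\H^2(Z,\O_Z)=0$, the maps $\Br Z_{n+1}\to\Br Z_n$ are injective and the maps $\Pic Z_{n+1}\to\Pic Z_n$ are surjective. For a regular proper model, the latter property implies that $\Br\X'\to\varprojlim\Br Z_n$ is injective~\cite[Lemme~3.3]{Grothendieck}. So $\B$ is trivial on $X_{k'}$, a contradiction. This proves the first assertion.

Now suppose that $\alpha_T$ is represented by $\A$ with $\A|_C=0$. Then $3\A=0$ and $\kappa(\A)=0$. No point of $X(k)$ reduces to the vertex, because $v(F(x,1))=3\lambda$ whenever $v(x)\ge1$. So each $R\in X(k)$ has a projection $\bar R\in C_0(\F)$.

If $\bar R$ is not a flex, its tangent meets $C_0$ transversely in another point. By Hensel's Lemma, the tangent plane at $R$ contains a point $R'\in C(k)$ lifting it. The line $RR'$ cuts out $2R+R'$, so $\A(R)=0$. If $\bar R$ is a flex, join $R$ to a point of $C(k)$ whose reduction is not a flex. The third point of this line does not project to a flex, so again $\A(R)=0$. This contradicts the first assertion.
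\end{proof}

\begin{lemma}\label{lem:two}
Let $\lambda=\frac12$. Then a class of order two is non-zero in $\Br C/\Br k$.
\end{lemma}
\begin{proof}
Let $r$ be the root given by Lemma~\ref{lem:classes}, and let $k'$ be the quadratic extension over which it is fixed, with Galois group $\{1,\sigma\}$. By Lemma~\ref{lem:root}, $k'$ is ramified. Let $\varpi$ be a uniformiser of $k'$, and put $I=(\sigma\varpi-\varpi)\O'$. Then $\sigma$ acts trivially on $\O'/I$.

Suppose that the class vanishes in $\Br C/\Br k$. Inflation is injective, so $r|_C=\sigma\delta-\delta$ for some $\delta\in\Pic C_{k'}=\Pic\C_{\O'}$. Hence $r$ is trivial on $\C$ modulo $I$. In the proof of Lemma~\ref{lem:root} we may therefore take the two embeddings of $\C$ to agree modulo $I$. The inclusion $\O_x(1)\to\O_y(3)$ is then, modulo $I$, multiplication by a quadratic form $\theta$ with $\bar\theta\ne0$. So we can arrange that
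\[
\xi_i\equiv y_i\theta(y), \qquad \phi\equiv f \pmod I \text{.}
\]
The resulting form $F_{\eta,t}$ has unirational reduction $\bar f-w\bar\theta$.

Consider the map sending four linear forms $l_0,\dots,l_3$ in $y$ to the quartic $l_0\xi_0+l_1\xi_1+l_2\xi_2+l_3\phi$. It has rank $9$ over the residue field. It has rank at most $9$ over $k'$, since its image consists of quartics through the six points. So its kernel is free of rank three and commutes with reduction modulo $I$. Lifting the Koszul relations, we obtain a $3\times3$ matrix $M(x,w)$ of integral linear forms with $M(\xi,\phi)\,y=0$ and
\begin{equation}\label{eq:koszul}
M(x,w)\equiv\begin{pmatrix}0&-x_2&x_1\\x_2&0&-x_0\\-x_1&x_0&0\end{pmatrix}\pmod I \text{.}
\end{equation}

Put $\psi=\eta/t$ and $M'(x,w)=M(x-w\psi,\,w/t)$. This is the classical determinantal representation of $X_{k'}$ attached to $H+r$. Such a representation is determined by its class up to constant invertible matrices on either side, and the transpose is attached to $H-r$ (see~\cite[\S9.3]{Dolgachev}). Since $\sigma r=-r$, we have
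\[
{}^\sigma M'=U_1\,(M')^{\mathrm T}\,U_2, \qquad U_1,U_2\in\mathrm{GL}_3(k') \text{.}
\]
By~\eqref{eq:koszul}, the left and right kernels of $M'(x,0)$, and of its conjugate, embed $\C_{\O'}$ in $\P^2_{\O'}$ by complete linear systems. Each $U_i$ carries one such embedding to another, so it is a scalar multiple of an element of $\mathrm{GL}_3(\O')$. As $M'(x,0)$ is primitive, we may take both $U_i$ in $\mathrm{GL}_3(\O')$.

It follows that the set of $x\in k'^3$ for which $M'(x,1)$ has entries in $t^{-1}I$ is stable under $\sigma$. By~\eqref{eq:koszul}, this set is $\psi+(t^{-1}I)^{\oplus3}$. Write $\psi=\psi_0+\varpi\psi_1$ with $\psi_0,\psi_1\in k^3$. Since $\sigma\psi-\psi=(\sigma\varpi-\varpi)\psi_1$, the vector $t\psi_1$ is integral. Hence
\[
F(x+tw\psi_0,\,tw)=F_{\eta,t}(x-\varpi tw\psi_1,\,w)
\]
is integral, with reduction $\bar f-w\bar\theta$. Its coefficient of $w$ has valuation zero and is $t$ times a form over $k$, so $v(t)\in\Z$. Replacing $t$ by an element of $k$ of the same valuation, we contradict Lemma~\ref{lem:rigid} over $k$.
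\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Part~(1) follows from Lemma~\ref{lem:classes} and Corollary~\ref{cor:types}. Part~(2) follows from Lemmas~\ref{lem:three} and~\ref{lem:two}. The pairing of $\Pic^0C\cong C(k)$ with $\Br C/\Br k$ is non-degenerate~\cite{Lichtenbaum}. So no non-zero class is constant on $X(k)$, and Lemma~\ref{lem:chord}(1) gives~(3).

For~(4), a global class of order three is $\pm\alpha_T$, where $W(T)$ contains the global Galois image and hence the local one. By Corollary~\ref{cor:types} the class remains non-zero on $X$, and by~(3) it is not constant on $X(k)$. Lemma~\ref{lem:global} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bright} M.~Bright. Evaluating Azumaya algebras on cubic surfaces. \emph{Manuscripta Math.} 134 (2011). arXiv:0810.3535.

\bibitem{Bright2} M.~Bright. Bad reduction of the Brauer--Manin obstruction. \emph{J. London Math. Soc.} 91 (2015). arXiv:1309.2488.

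\bibitem{BN} M.~Bright and R.~Newton. Evaluating the wild Brauer group. \emph{Invent. Math.} 234 (2023). arXiv:2009.03282.

\bibitem{BK} C.~J. Bushnell and P.~C. Kutzko. \emph{The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups}. Princeton University Press, 1993.

\bibitem{Coble} A.~B. Coble. Point sets and allied Cremona groups III. \emph{Trans. Amer. Math. Soc.} 18 (1917).

\bibitem{CTKS} J.-L. Colliot-Th\'el\`ene, D.~Kanevsky and J.-J. Sansuc. Arithm\'etique des surfaces cubiques diagonales. In Lecture Notes in Math. 1290, Springer, 1987.

\bibitem{CTP} J.-L. Colliot-Th\'el\`ene and B.~Poonen. Algebraic families of nonzero elements of Shafarevich--Tate groups. \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem{CGL} E.~Colombo, B.~van Geemen and E.~Looijenga. Del Pezzo moduli via root systems. In Progr. Math. 269, Birkh\"auser, 2009. arXiv:math/0702442.

\bibitem{Dolgachev} I.~V. Dolgachev. \emph{Classical algebraic geometry: a modern view}. Cambridge University Press, 2012.

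\bibitem{EJ2} A.-S. Elsenhans and J.~Jahnel. On the Brauer--Manin obstruction for cubic surfaces. \emph{J. Comb. Number Theory} 2 (2010).

\bibitem{EJ3} A.-S. Elsenhans and J.~Jahnel. On the order three Brauer classes for cubic surfaces. \emph{Cent. Eur. J. Math.} 10 (2012). arXiv:1110.2086.

\bibitem{EOR} P.~Etingof, A.~Oblomkov and E.~Rains. Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces. \emph{Adv. Math.} 212 (2007).

\bibitem{Gabber} O.~Gabber. Some theorems on Azumaya algebras. In Lecture Notes in Math. 844, Springer, 1981.

\bibitem{Grothendieck} A.~Grothendieck. Le groupe de Brauer III. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.

\bibitem{KN} B.~V. Karpov and D.~Yu. Nogin. Three-block exceptional collections over del Pezzo surfaces. \emph{Izv. Math.} 62 (1998).

\bibitem{Lichtenbaum} S.~Lichtenbaum. Duality theorems for curves over $p$-adic fields. \emph{Invent. Math.} 7 (1969).

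\bibitem{RV} C.~Rivera and B.~Viray. Persistence of the Brauer--Manin obstruction on cubic surfaces. \emph{Math. Res. Lett.} 29 (2022). arXiv:2111.03546.

\bibitem{SS} S.~Saito and K.~Sato. Zero-cycles on varieties over $p$-adic fields and Brauer groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014). arXiv:0906.2273.

\bibitem{SD} P.~Swinnerton-Dyer. The Brauer group of cubic surfaces. \emph{Math. Proc. Cambridge Philos. Soc.} 113 (1993).

\bibitem{Uematsu} T.~Uematsu. Zero-cycles on diagonal cubic surfaces over $p$-adic fields. \emph{Math. Z.} 279 (2015).

\bibitem{Yamamoto} K.~Yamamoto. On generators of the Chow group of 0-cycles on diagonal cubic surfaces over 3-adic fields. \emph{Acta Arith.} 181 (2017).

\end{thebibliography}

\end{document}
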